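\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{question}[theo]{Question}
\newtheorem{defi}[theo]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
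\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\title[Fernando-Kac subalgebras of finite type of $gl(n)$]{On the Fernando-Kac subalgebras of finite type of $gl(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Fernando-Kac subalgebra of finite type consists of all elements which act locally finitely on some simple module, provided that the resulting multiplicities are finite. For $gl(n)$ such subalgebras have been described when they are solvable, or reductive, or contain a Cartan subalgebra. In the last case the criterion is the cone condition. We determine how this criterion behaves for arbitrary subalgebras of $gl(n)$ with self-centralizing reductive part: it is always sufficient, and it is not necessary for $n=7$.

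We also give a complete classification in two new cases. If no simple ideal of the reductive part acts on two different constituents of $\CC^n$, the answer is given by interval orders. If the semisimple part is $sl(2)$ and $\CC^n$ has two constituents, the possible nilradicals are the initial segments of a Clebsch-Gordan series.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\fg$ be a complex reductive Lie algebra and $M$ a simple $\fg$-module. By a theorem of Kac \cite{K} and Fernando \cite{F}, the elements of $\fg$ which act locally finitely on $M$ form a subalgebra $\fg[M]$. If $M$ has finite multiplicities over $\fg[M]$, then $M$ is called a generalized Harish-Chandra module and $\fg[M]$ is called a Fernando-Kac subalgebra of finite type. Describing all such subalgebras is a basic open problem of the theory, see \cite[Section 3]{PZ}.

Penkov, Serganova and Zuckerman \cite{PSZ} determined the possible reductive parts of these subalgebras and solved the problem for solvable subalgebras. For $\fg=gl(n)$ they also solved it for reductive subalgebras and for root subalgebras, i.e. subalgebras containing a Cartan subalgebra of $\fg$. For root subalgebras of $gl(n)$ the criterion is the cone condition, which requires two explicit cones of weights to meet only in zero. Penkov conjectured a similar criterion for root subalgebras of all simple Lie algebras, and this conjecture is the subject of Milev's paper \cite{M}. Here we take $\fg=gl(n)$ and consider subalgebras which need not be solvable or reductive and need not contain a Cartan subalgebra.

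Section 1 contains the preliminaries. In Section 2 we attach a simple module of finite type to a suitable flag in $\CC^n$ and compute its Fernando-Kac subalgebra. As a consequence we prove that every subalgebra of $gl(n)$ which has a self-centralizing reductive part and satisfies the cone condition is a Fernando-Kac subalgebra of finite type (Theorem \ref{thCone}). This includes the existence statements of \cite{PSZ} for reductive subalgebras and for root subalgebras of $gl(n)$.

In Section 3 we use the associated variety to obtain restrictions on an arbitrary Fernando-Kac subalgebra of finite type of $gl(n)$. In Section 4 we show that there are no further restrictions when each simple ideal of the reductive part acts on only one constituent of $\CC^n$. The subalgebras are then classified by interval orders (Theorem \ref{thIndep}). In Section 5 the semisimple part is $sl(2)$. We prove that each block of the nilradical is an initial segment of a Clebsch-Gordan series, and we complete the classification when $\CC^n$ has two constituents (Theorem \ref{thTwo}).

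In all these cases the cone condition is also necessary. Section 6 shows that this fails in general: we exhibit a Fernando-Kac subalgebra of finite type of $gl(7)$ which violates it. We do not classify all Fernando-Kac subalgebras of finite type of $gl(n)$. What remains open is stated in Section 7.

\section{Notation and known results}

\subsection{Conventions}

We work over $\CC$. Throughout, $V$ is a finite-dimensional vector space, $G=GL(V)$ and $\fg=gl(V)$. We identify $\fg^*$ with $\fg$ by the trace form, so that $y\in\fg$ is the linear function $\xi\mapsto\tr(y\xi)$ on $\fg$. The sign $\perp$ refers to this form. The terms of the standard filtration of $U(\fg)$ are denoted by $U_d(\fg)$, and $\Cone(A)$ is the $\RR_{\geq0}$-span of a set $A$.

A module on which a subalgebra $\fl\subset\fg$ acts locally finitely has \emph{finite type over} $\fl$ if each simple finite-dimensional $\fl$-module occurs in it with finite Jordan-H\"older multiplicity. We call $\fl$ a \emph{Fernando-Kac subalgebra of finite type} if $\fl=\fg[M]$ for a simple $\fg$-module $M$ of finite type over $\fl$.

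For $y\in\fg$, the vectors of $M$ on which $y$ acts locally finitely form a $\fg$-submodule. Hence, if $M$ is simple, every $y\in\fg\setminus\fg[M]$ acts injectively on $M$.

\subsection{Blocks}

\begin{defi}
A \emph{block subalgebra} of $\fg$ is an algebraic subalgebra $\fl=\fk\oplus\fn$, where $\fn$ is the Lie algebra of the unipotent radical, and $\fk$ is a reductive part which contains its centralizer in $\fg$.
\end{defi}

Only block subalgebras need to be considered, by the following part of \cite[Theorem 3.1]{PSZ}.

\begin{theo}\label{thPSZ}
Let $M$ be a simple $\fg$-module of finite type over $\fl=\fg[M]$. Then $\fl=\fk\oplus\fn$ is a block subalgebra, and $M$ is a semisimple $\fk$-module of finite type over $\fk$.
\end{theo}

Let $\fl=\fk\oplus\fn$ be a block subalgebra. The centralizer of $\fk$ is abelian, so $V=\bigoplus_{i\in I}V_i$ is a sum of pairwise non-isomorphic simple $\fk$-modules. We call them the \emph{blocks}. The projections $1_i$ onto the blocks form a basis of the center $\fz$ of $\fk$. Each $V_i$ is simple over $\fs:=[\fk,\fk]$. We set
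\[
\fg_{ij}:=\Hom(V_j,V_i),\qquad \fd:=\bigoplus_i\fg_{ii},\qquad \fn_{ij}:=\fn\cap\fg_{ij},
\]
and write $\xi_{ij}\in\fg_{ij}$ for the components of $\xi\in\fg$. By $K\subset G$ we denote the connected subgroup with Lie algebra $\fk$.

\begin{lemma}\label{leBlocks}
We have $\fn=\bigoplus_{i\neq j}\fn_{ij}$. The algebra $\fn$ is strictly block triangular for some total order on $I$, and $\fn_{ij}\fn_{jp}\subset\fn_{ip}$.
\end{lemma}

\begin{proof}
The subspaces $V\supset\fn V\supset\fn^2V\supset\dots$ are $\fk$-stable, hence are sums of blocks, and they reach $0$ by Engel's theorem. This gives the triangularity, and in particular $\fn\cap\fd=0$. The $\fz$-weight spaces of $\fg$ are $\fd$ and the $\fg_{ij}$ with $i\neq j$, whence the first claim. If $x\in\fn_{ij}$ and $y\in\fn_{jp}$ are non-zero, then $p\neq i$ by triangularity, so $xy=[x,y]\in\fn$.
\end{proof}

\subsection{The cone condition}

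Fix a Cartan subalgebra and a Borel subalgebra $\ft\subset\fb_\fk$ of $\fk$. Let $\ft_\RR$ be the set of elements of $\ft$ with real eigenvalues on $V$. An element $\lambda\in\ft_\RR$ is \emph{strictly dominant} if all roots of $\fb_\fk$ are positive on $\lambda$. For a subquotient $U\neq 0$ of the $\fk$-module $\fg$, let $\min_\lambda U$ be the least eigenvalue of $\lambda$ on $U$. Let $\supp\fn$ be the set of $\ft$-weights of $\fn$, and let $\Sing(\fg/\fl)$ be the set of highest weights of the simple $\fk$-submodules of $\fg/\fl$.

\begin{defi}
A block subalgebra $\fl$ satisfies the \emph{cone condition} if
\[
\Cone(\supp\fn)\cap\Cone(\Sing(\fg/\fl))=\{0\}.
\]
\end{defi}

For root subalgebras this is Penkov's condition, see \cite[Definition 3.1]{M}.

\begin{lemma}\label{leCone}
The cone condition holds if and only if there is $\lambda\in\ft_\RR$ such that all eigenvalues of $\lambda$ on $\fn$ are positive and $\min_\lambda U\leq0$ for every simple $\fk$-submodule $U\subset\fg/\fl$.
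\end{lemma}

\begin{proof}
By Lemma \ref{leBlocks} some element of $\fz\cap\ft_\RR$ is positive on $\supp\fn$. So the cone condition says that the convex hull of $\supp\fn$ does not meet $\Cone(\Sing(\fg/\fl))$. By separation, this means that some $\lambda\in\ft_\RR$ is positive on $\supp\fn$ and non-positive on $\Sing(\fg/\fl)$. Such a $\lambda$ has the stated properties. Conversely, these properties are invariant under the Weyl group of $\fk$, so we may take $\lambda$ antidominant. Then $\min_\lambda U$ is the value on $\lambda$ of the highest weight of $U$.
\end{proof}

\section{On the modules attached to a flag}

In this section $\fk$ is the reductive part of a block subalgebra and $\lambda\in\ft_\RR$ is strictly dominant. We say that $i,j\in I$ are \emph{twins}, and write $i\sim j$, if there is an isomorphism of $\fs$-modules $V_j\to V_i$ which commutes with $\lambda$. This is an equivalence relation. For an equivalence class $C$, let $H_C$ be the sum of the highest weight lines of the blocks $V_i$, $i\in C$.

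For $\tau\in\RR$ let $V^{>\tau}$ be the sum of the eigenspaces of $\lambda$ with eigenvalues greater than $\tau$. Let $\cF$ be a flag formed by $0$, $V$ and some of the subspaces $V^{>\tau}$. Its stabilizer $\fq\subset\fg$ contains the sum $\fp_\lambda$ of the non-negative eigenspaces of $\mathrm{ad}\,\lambda$. We call $\cF$ \emph{admissible} if the following two conditions hold.
\begin{enumerate}
\item[(A1)] $\fq\cap\fk=\fb_\fk$, and $\fq+\fk$ contains no non-zero $\fk$-submodule of $\fd\cap\fk^\perp$.
\item[(A2)] For every class $C$ with $|C|\geq2$ there are consecutive members $F\subset F'$ of $\cF$ with $F'=F\oplus H_C$.
\end{enumerate}
For $i\neq j$ let $\fc_{ij}$ be the largest $\fk$-submodule of $\fq\cap\fg_{ij}$.

\begin{theo}\label{thFlag}
If $\cF$ is admissible, then
\[
\fl_\cF:=\fk\oplus\bigoplus_{i\not\sim j}\fc_{ij}
\]
is a Fernando-Kac subalgebra of finite type.
\end{theo}

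The module will come from a closed $K$-orbit together with a cuspidal weight module along the fibers. This is the method of \cite{PSZ}. It will be essential in Section 6 that $\fq$ may be larger than $\fp_\lambda$.

We use the following facts about a partial flag variety $X$ of $G$. The functor of global sections is an equivalence between quasi-coherent $\cD_X$-modules and $\Gamma(X,\cD_X)$-modules, and the map $U(\fg)\to\Gamma(X,\cD_X)$ is surjective \cite{BB,BoB}. We also use Kashiwara's equivalence and the standard description of direct images under closed embeddings, see \cite{HTT}.

\begin{proof}
\emph{Construction.} Let $Q\subset G$ be the stabilizer of $\cF$ and let $B_K\subset K$ be the Borel subgroup with Lie algebra $\fb_\fk$. By (A1) the orbit $K\cdot\cF\subset G/Q$ is isomorphic to $K/B_K$, so it is closed. Refine the type of $\cF$ by inserting a line into each quotient $F'/F\cong H_C$ occurring in (A2). This gives a partial flag variety $X$ and a projection $\pi:X\to G/Q$, whose fiber over $\cF$ is
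\[
\Phi=\prod_{|C|\geq2}\mathbb{P}(H_C).
\]
The decomposition of $H_C$ into highest weight lines gives homogeneous coordinates $x_i$, $i\in C$, on $\mathbb{P}(H_C)$. The center of $K$ rescales these coordinates. The group $B_K\cap[K,K]$ acts on each $H_C$ by scalars, hence trivially on $\Phi$. Therefore $Z:=\pi^{-1}(K\cdot\cF)$ is a smooth closed subvariety of $X$ isomorphic to $K/B_K\times\Phi$. Let $D_i\subset Z$ be the divisor $x_i=0$, and let $\Phi^\circ\subset\Phi$ be the set where no coordinate vanishes.

Choose numbers $a_i\in\CC\setminus\ZZ$ whose sum over each class $C$ with $|C|\geq2$ is zero. Let $\cE$ be the direct image to $Z$ of the rank one connection on $K/B_K\times\Phi^\circ$ generated by $x^a=\prod x_i^{a_i}$. Locally $\cE$ is an external product of a structure sheaf and of modules $\CC[x^{\pm1}]x^{a_i}$. So $\cE$ is a simple $\cD_Z$-module, and its characteristic variety contains the zero section and the conormal bundles of all $D_i$.

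Let $\cM$ be the direct image of $\cE$ to $X$. It is a simple $\cD_X$-module, and its characteristic variety contains $T^*_ZX$ and all $T^*_{D_i}X$. Hence $M:=\Gamma(X,\cM)$ is a simple $\fg$-module.

\emph{Finite type.} The filtration of $\cM$ by normal order has the quotients
\[
\gr_r\cM=\cE\otimes S^r(\cN)\otimes\det\cN,\qquad r\geq0,
\]
where $\cN$ is the normal bundle of $Z$. The bundle $\cN$ is the pullback of the homogeneous bundle on $K/B_K$ with fiber $N=\fg/(\fq+\fk)$. Vector fields tangent to $Z$ preserve the filtration. So $M$ has an exhaustive $\fk$-stable filtration whose $r$-th quotient embeds in the space of sections of the homogeneous sheaf on $K/B_K$ with fiber
\[
E_r=E\otimes S^r(N)\otimes\det N,\qquad E=\cO(\Phi^\circ)\,x^a.
\]
In particular $\fk$ acts locally finitely on $M$. By evaluation at the base point, a simple finite-dimensional $\fk$-module $W$ has multiplicity at most $\sum_r\dim\Hom_{\fb_\fk}(W,E_r)$ in $M$.

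The $\ft$-weight spaces of $E$ are one-dimensional, so each term of this sum is finite. The element $\lambda$ is scalar on each $H_C$, hence acts by zero on $E$. Its eigenvalues on $N$ are negative because $\fq\supset\fp_\lambda$. Thus the eigenvalues of $\lambda$ on $E_r$ tend uniformly to $-\infty$, and almost all terms vanish. So $M$ has finite type over $\fk$, and therefore also over $\fg[M]$.

\emph{The inclusion $\fl_\cF\subset\fg[M]$.} Let $i\not\sim j$. The space $\fc_{ij}$ lies in $\fq$. It acts by zero on each quotient $F'/F\cong H_C$, since $i$ and $j$ do not both belong to $C$. So the vector fields defined by $\fc_{ij}$ vanish on $\Phi$. As $\fc_{ij}$ is $K$-stable, they vanish on $Z$. An element $y\in\fc_{ij}$ therefore acts $\cO_Z$-linearly on $\gr_r\cM$, through its linearization on $\cN$. This linearization is nilpotent because $y$ is. Hence $y$ acts locally nilpotently on $M$.

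\emph{The inclusion $\fg[M]\subset\fl_\cF$.} Let $y\in\fg[M]$, and choose a finite-dimensional $y$-stable subspace $M_0\neq 0$ of $M$. Applying to $M_0$ the differential operators of order at most $d$, for $d\geq 0$, we obtain a good filtration of $\cM$. Its terms are $y$-stable. Hence the symbol of $y$ vanishes on the characteristic variety of $\cM$. So the vector field $y$ is tangent to $Z$ and to every $D_i$.

Tangency to $Z$ gives $\fg[M]\subset\fq+\fk$. As $\fg[M]$ is a $\fk$-module containing $\fk$, condition (A1) yields $\fg[M]\cap\fd=\fk$. Comparing $\fz$-weights, we get $\fg[M]\cap\fg_{ij}\subset\fc_{ij}$ for $i\neq j$.

Finally, let $i\neq j$ be twins, and let $\iota\in\fg_{ij}$ be an $\fs$-isomorphism commuting with $\lambda$. Then $\iota$ and $\iota^{-1}\in\fg_{ji}$ lie in $\fq$. Since $\fq$ is an associative algebra, $\fc_{ij}\iota^{-1}$ is a $\fk$-submodule of $\fq\cap\fg_{ii}$. By (A1) it lies in $\fk$, so it is an ideal of $\fk$ contained in $\fb_\fk$. Hence it equals $\CC1_i$, and $\fc_{ij}=\CC\iota$. On $\Phi$ the vector field of $\iota$ is a non-zero multiple of $x_j\,\partial/\partial x_i$, which is not tangent to $D_i$. So $\fg[M]\cap\fg_{ij}=0$.
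\end{proof}

\begin{theo}\label{thCone}
Every block subalgebra of $gl(V)$ which satisfies the cone condition is a Fernando-Kac subalgebra of finite type.
\end{theo}

\begin{proof}
Take $\lambda$ as in Lemma \ref{leCone}. We may assume it dominant. Add to $\lambda$ a small strictly dominant element of $\ft_\RR\cap\fs$. Then $\lambda$ is strictly dominant and still positive on $\fn$. For a simple $U\subset\fg/\fl$ we now have $\min_\lambda U<0$ if $\fs$ acts non-trivially on $U$, and $\min_\lambda U\leq0$ otherwise. Equality occurs only if $U$ is spanned by an isomorphism between twins.

Next add to $\lambda$ an element $\sum_C\varepsilon_C\sum_{i\in C}1_i$, with small generic real $\varepsilon_C$. This preserves the classes of twins and all the inequalities above. Moreover, blocks in different classes now have no eigenvalue of $\lambda$ in common.

Let $\cF$ consist of all subspaces $V^{>\tau}$, so that $\fq=\fp_\lambda$. Each $H_C$ is an eigenspace of $\lambda$ in $V$, which gives (A2). Clearly $\fq\cap\fk=\fb_\fk$. A simple submodule of $\fd\cap\fk^\perp$ is non-trivial over $\fs$, because $\fd^\fs=\fz$. So its lowest weight vector has a negative eigenvalue for $\lambda$. The negative eigenspaces of $\lambda$ in $\fq+\fk$ lie in $\fk$, so this vector is not in $\fq+\fk$. This gives (A1).

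By Theorem \ref{thFlag} it remains to check that $\fl_\cF=\fl$. Let $i\not\sim j$. Then $\lambda$ has no zero eigenvalue on $\fg_{ij}$, so it is positive on $\fc_{ij}$. We have $\fn_{ij}\subset\fc_{ij}$, and $\fc_{ij}/\fn_{ij}$ embeds in $\fg/\fl$. By the choice of $\lambda$ this quotient is zero. If $i\sim j$, then $\lambda$ acts on $\fg_{ij}$ as an element of $\fs$, so it has trace zero on $\fn_{ij}$. Hence $\fn_{ij}=0$.
\end{proof}

\section{On the nilradical of a Fernando-Kac subalgebra of finite type}

In this section $M$ is a simple module of finite type over $\fg[M]=\fl=\fk\oplus\fn$. Choose a finite-dimensional $\fl$-stable subspace $M_0\neq0$ of $M$ and put $M_d:=U_d(\fg)M_0$. The \emph{associated variety} $\cV\subset\fg$ is the support of the $S(\fg)$-module $\gr M$. The spaces $M_d$ are $\fl$-stable, so $\cV$ is stable under conjugation by $K$ and by $\exp\fn$.

The next lemma is well known, see \cite{P}.

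\begin{lemma}\label{leNull}
Every homogeneous $K$-invariant polynomial $f$ of positive degree on $\fg$ vanishes on $\cV$.
\end{lemma}

\begin{proof}
By Theorem \ref{thPSZ} the $\fk$-isotypic components of $\gr M$ are finite dimensional. The polynomial $f$ preserves them and raises degrees. So some power of $f$ annihilates $M_0$, which generates $\gr M$.
\end{proof}

A product of injective operators may well have a symbol which vanishes on $\cV$. The following lemma excludes this in the cases we need.

\begin{lemma}\label{leProduct}
Let $h\in\fz\cap\ft_\RR$ have all its eigenvalues on $\fg/\fl$ at most $1$. Let $y_1,\dots,y_r\in\fg\setminus\fl$ satisfy $[h,y_k]=y_k$. Then the polynomial $y_1\cdots y_r$ does not vanish identically on $\cV$.
\end{lemma}

\begin{proof}
By the Poincar\'e-Birkhoff-Witt theorem, $M_d$ is spanned by products of at most $d$ elements of an $h$-stable complement to $\fl$, applied to $M_0$. So there is a constant $c$ such that the eigenvalues of $h$ on $M_d$ have real parts at most $c+d$.

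Let $u=y_1\cdots y_r\in U(\fg)$. It acts injectively on $M$. If its symbol vanishes on $\cV$, there is $e\geq1$ with $u^eM_d\subset M_{d+er-1}$ for all $d$. Let $v\in M_0$ be an eigenvector of $h$, with eigenvalue $\nu$. Then $u^{et}v$ is a non-zero vector of $M_{t(er-1)}$ with eigenvalue $\nu+ert$. This is impossible for large $t$.
\end{proof}

For $i\neq j$ we write $i\succ j$ if $\fn_{ij}=\fg_{ij}$. By Lemma \ref{leBlocks} this is a strict partial order on $I$.

\begin{prop}\label{prOrder}
Let $\fl$ be a Fernando-Kac subalgebra of finite type of $gl(V)$.

a) If $i\succ j$ and $i'\succ j'$, then $i\succ j'$ or $i'\succ j$.

b) If $i\succ j$ and $\dim V_p=1$, then $i\succ p$ or $p\succ j$.
\end{prop}

\begin{proof}
a) Suppose that neither conclusion holds. Then $i\neq i'$ and $j\neq j'$. By transitivity also $i\neq j'$ and $i'\neq j$, so the four indices are distinct. Let $\xi\in\cV$, $x\in\fg_{ij}$ and $x'\in\fg_{i'j'}$. The conjugate of $\xi$ by $1+x+x'\in\exp\fn$ lies in $\cV$. Its components in $\fg_{ii'}$ and $\fg_{i'i}$ are
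\[
\xi_{ii'}+x\xi_{ji'}\qquad\text{and}\qquad\xi_{i'i}+x'\xi_{j'i}.
\]
By Lemma \ref{leNull} the trace of their product is zero. The part of this identity which is bilinear in $x$ and $x'$ reads
\[
\tr(x\,\xi_{ji'}\,x'\,\xi_{j'i})=0 .
\]
For $x$ and $x'$ of rank one, the left-hand side is the product of an arbitrary matrix coefficient of $\xi_{ji'}$ and an arbitrary matrix coefficient of $\xi_{j'i}$. So at each point of $\cV$ one of these two components vanishes. Choose $y\in\fg_{i'j}\setminus\fl$ and $y'\in\fg_{ij'}\setminus\fl$. Then the polynomial $yy'$ vanishes on $\cV$. This contradicts Lemma \ref{leProduct} for $h=1_i+1_{i'}$.

b) We may assume $p\neq i,j$. Apply the invariant $\tr(\xi_{ip}\xi_{pi})$ to the conjugate of $\xi\in\cV$ by $1+x$, where $x\in\fg_{ij}$. The part linear in $x$ gives $\tr(x\,\xi_{jp}\xi_{pi})=0$. Hence $\xi_{jp}\xi_{pi}=0$, and since $\dim V_p=1$, one of the factors vanishes. If neither conclusion holds, choose $y\in\fg_{pj}\setminus\fl$ and $y'\in\fg_{ip}\setminus\fl$. Then the polynomial $yy'$ vanishes on $\cV$. For $h=1_i-1_j$ the only eigenspace in $\fg$ with eigenvalue greater than $1$ is $\fg_{ij}\subset\fl$. So Lemma \ref{leProduct} again gives a contradiction.
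\end{proof}

\section{Classification in the case of independent blocks}

We say that the blocks of $\fk$ are \emph{independent} if each simple ideal of $\fs$ acts non-trivially on exactly one block. Equivalently, $\fs=\bigoplus_i\fs_i$, where $\fs_i\subset sl(V_i)$ is an arbitrary semisimple subalgebra acting irreducibly on $V_i$. The $\fk$-modules $\fg_{ij}$, $i\neq j$, are then simple. So the block subalgebras with reductive part $\fk$ are the algebras
\[
\fl=\fk\oplus\bigoplus_{i\succ j}\fg_{ij},
\]
where $\succ$ runs over the strict partial orders on $I$. Root subalgebras are the special case $\fs_i=sl(V_i)$. In that case the equivalence of (1) and (2) below is due to \cite{PSZ}.

\begin{theo}\label{thIndep}
For a block subalgebra $\fl$ with independent blocks the following are equivalent.
\begin{enumerate}
\item $\fl$ is a Fernando-Kac subalgebra of finite type.
\item $\fl$ satisfies the cone condition.
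\item The order $\succ$ has the properties a) and b) of Proposition \ref{prOrder}.
\item There are real numbers $u_i\leq v_i$, with $u_i=v_i$ whenever $\dim V_i=1$, such that $i\succ j$ if and only if $u_i>v_j$.
\end{enumerate}
\end{theo}

\begin{proof}
Theorem \ref{thCone} gives (2)$\Rightarrow$(1), and Proposition \ref{prOrder} gives (1)$\Rightarrow$(3).

The implication (3)$\Rightarrow$(4) is a variant of Fishburn's theorem \cite{Fi}. Put $L(i)=\{j\mid i\succ j\}$. By a) these sets are totally ordered by inclusion. Define
\[
u_i:=|L(i)|,\qquad v_j:=\max\{u_i\mid j\notin L(i)\}.
\]
If $j\notin L(i)$, then $u_i\leq v_j$; in particular $u_j\leq v_j$. If $j\in L(i)$, then $L(i)$ properly contains every $L(i')$ with $j\notin L(i')$, so $u_i>v_j$. Finally, let $\dim V_p=1$. By b), $p\notin L(i)$ implies $L(i)\subset L(p)$. Hence $v_p=u_p$.

(4)$\Rightarrow$(2). If $\dim V_i>1$, then $\ft_\RR\cap\fs_i$ contains an element which is not scalar on $V_i$. Rescaling it and adding a multiple of $1_i$, for each $i$ separately, we obtain $\lambda\in\ft_\RR$ whose least and greatest eigenvalues on $V_i$ are $u_i$ and $v_i$. Then $\min_\lambda\fg_{ij}=u_i-v_j$ is positive exactly when $i\succ j$. On a simple subquotient $U$ of $\fd$ the trace of $\lambda$ is zero, so $\min_\lambda U\leq0$. Now apply Lemma \ref{leCone}.
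\end{proof}

A partial order with the property a) of Proposition \ref{prOrder} is called an \emph{interval order}.

\begin{corollary}
Let $\fk$ have independent blocks, all of dimension at least $2$. Then the Fernando-Kac subalgebras of finite type with reductive part $\fk$ are in bijection with the interval orders on $I$.
\end{corollary}

\section{Subalgebras with semisimple part $sl(2)$}

We now assume that $\fs\cong sl(2)$, with standard basis $e_0,h_0,f_0$. Let $S^m$ be the simple $\fs$-module with highest weight $m$, realized on binary forms of degree $m$. If $V_i\cong S^a$ and $V_j\cong S^b$, then
\[
\fg_{ij}\cong S^{|a-b|}\oplus S^{|a-b|+2}\oplus\dots\oplus S^{a+b}.
\]
We denote the summand isomorphic to $S^m$ by $\fg_{ij}^{(m)}$.

An element of a finite-dimensional $SL(2)$-module is \emph{null} if all homogeneous invariants of positive degree vanish on it. By the Hilbert-Mumford criterion \cite{MFK}, a tuple of binary forms is null if and only if there is a linear form $\ell\neq0$ such that each of its members of degree $d$ is divisible by $\ell^{\lfloor d/2\rfloor+1}$. A non-zero null tuple determines $\ell$ up to a scalar.

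\begin{lemma}\label{lePencil}
Let $R$ be a finite sum of modules $S^{2k}$, and let $P\subset R$ be a linear subspace consisting of null elements. Then some $SL(2)$-translate of $P$ lies in the sum of the positive eigenspaces of $h_0$.
\end{lemma}

\begin{proof}
It is enough to show that any two non-zero elements $r,r'\in P$ determine the same $\ell$. The tuple $r+tr'$ is null over the algebraic closure of $\CC(t)$. Its linear form $\ell$ is unique up to a scalar, hence is defined over $\CC(t)$. Normalize $\ell$ to have coprime coefficients in $\CC[t]$. A non-zero member $\varphi$ of the tuple has degree at least $2$, so by Gauss's lemma $\ell^2$ divides $\varphi$ over $\CC[t]$. As $\varphi$ has degree at most one in $t$, the form $\ell$ does not depend on $t$. Therefore it serves for both $r$ and $r'$.
\end{proof}

\begin{lemma}\label{leCG}
A non-zero invariant trilinear form on $S^a\times S^b\times S^m$ does not vanish on any triple of weight vectors whose weights add up to zero and one of which is a highest or lowest weight vector.
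\end{lemma}

\begin{proof}
Up to non-zero factors, the values of the form on weight vectors are the coefficients of
\[
(X_1Y_2-Y_1X_2)^\alpha(X_1Y_3-Y_1X_3)^\beta(X_2Y_3-Y_2X_3)^\gamma,
\]
where $a=\alpha+\beta$, $b=\alpha+\gamma$ and $m=\beta+\gamma$. By symmetry it suffices to consider the coefficient of $X_1^a$, which is $Y_2^\alpha Y_3^\beta(X_2Y_3-Y_2X_3)^\gamma$. The condition on the weights says that the total degree in $X_2$ and $X_3$ is $\gamma$. All $\gamma+1$ such monomials occur, with binomial coefficients up to sign.
\end{proof}

\begin{prop}\label{prSegment}
Let $\fl$ be a Fernando-Kac subalgebra of finite type of $gl(V)$ with $\fs\cong sl(2)$. If $\fg_{ij}^{(m)}\subset\fn$, then $\fg_{ij}^{(m')}\subset\fn$ for all $m'\leq m$.
\end{prop}

\begin{proof}
We use the notation of Section 3. Let $V_i\cong S^a$ and $V_j\cong S^b$. By Lemma \ref{leProduct} for $h=1_i$ and $r=1$, it suffices to prove that $\fg_{ij}^{(m')}$ is orthogonal to $\eta:=\xi_{ji}$ for every $\xi\in\cV$.

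For $x\in\fg_{ij}^{(m)}$ and $t\in\CC$, the conjugate of $\xi$ by $1+tx$ lies in $\cV$ and has the component $\xi_{ii}+t\,x\eta$ in $\End(V_i)$. The center of $K$ acts trivially on $\End(V_i)$, so this component is null by Lemma \ref{leNull}. Taking the leading coefficient in $t$, we see that $x\eta$ is null. Apply Lemma \ref{lePencil} to $\fg_{ij}^{(m)}\eta\subset\End(V_i)$. After conjugating $\xi$ by an element of $K$, we may assume that all operators $x\eta$ strictly raise $h_0$-weights.

Let $w$ be a weight of $V_i$ and $w'$ a weight of $V_j$ with $w'-w\leq m$. We claim that the matrix entry of $\eta$ from $w$ to $w'$ is zero. It is enough to find a weight vector $x\in\fg_{ij}^{(m)}$ which maps the weight space $w'$ of $V_j$ non-trivially to a weight space $w''\leq w$ of $V_i$. Indeed, the entry of $x\eta$ from $w$ to $w''$ is then zero, and it is a non-zero multiple of the entry in question.

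If $w'-m\geq-a$, take $x$ of weight $-m$ and $w''=w'-m$. If $w'-m<-a$, take $x$ of weight $-a-w'$ and $w''=-a$. Such an $x$ exists, since $-m\leq a-b\leq a+w'<m$. In both cases Lemma \ref{leCG} shows that $x$ is non-zero on the weight space $w'$. This proves the claim.

Thus $\eta$ is a sum of vectors of weights greater than $m$. All weights of $\fg_{ij}^{(m')}$ are at least $-m$, so $\fg_{ij}^{(m')}$ is orthogonal to $\eta$.
\end{proof}

\begin{theo}\label{thTwo}
Let $\fl=\fk\oplus\fn$ be a block subalgebra with $\fs\cong sl(2)$ and with two blocks, numbered so that $\fn\subset\fg_{12}$. The following are equivalent.
\begin{enumerate}
\item $\fl$ is a Fernando-Kac subalgebra of finite type.
\item $\fl$ satisfies the cone condition.
\item $\fn=\bigoplus_{m<c}\fg_{12}^{(m)}$ for some $c\geq0$.
\end{enumerate}
\end{theo}

\begin{proof}
Theorem \ref{thCone} gives (2)$\Rightarrow$(1), and Proposition \ref{prSegment} gives (1)$\Rightarrow$(3). Assume (3) and put $\lambda=h_0+c1_1$. Then $\min_\lambda\fg_{12}^{(m)}=c-m$ and $\min_\lambda\fg_{21}^{(m)}=-c-m$. Also $\min_\lambda U\leq0$ for all simple subquotients $U$ of $\fd$. So (2) follows from Lemma \ref{leCone}.
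\end{proof}

\begin{corollary}\label{corFour}
If $\dim V\leq4$, the Fernando-Kac subalgebras of finite type of $gl(V)$ are exactly the block subalgebras which satisfy the cone condition.
\end{corollary}

\begin{proof}
If the blocks are not independent, some simple ideal of $\fs$ acts non-trivially on two of them. Then $\fs\cong sl(2)$ and $V\cong S^1\oplus S^1$. So one of Theorems \ref{thIndep} and \ref{thTwo} applies.
\end{proof}

\section{An example in $gl(7)$}

Let $\fs\cong sl(2)$ act on $V=V_1\oplus V_2\oplus V_3$, where $V_1\cong V_2\cong S^1$ and $V_3\cong S^2$. Put $\fk=\fs\oplus\CC1_1\oplus\CC1_2\oplus\CC1_3$.

\begin{theo}\label{thExample}
The subalgebra $\fl=\fk\oplus\Hom(V_2,V_1)$ of $gl(7)$ is a Fernando-Kac subalgebra of finite type, and it does not satisfy the cone condition.
\end{theo}

\begin{proof}
Let $\varpi,\epsilon_1,\epsilon_2,\epsilon_3$ be the basis of $\ft^*$ dual to $h_0,1_1,1_2,1_3$. The highest weights of $\fg_{13}^{(1)}$ and $\fg_{32}^{(1)}$ are $\varpi+\epsilon_1-\epsilon_3$ and $\varpi+\epsilon_3-\epsilon_2$, and they belong to $\Sing(\fg/\fl)$. Their sum $2\varpi+\epsilon_1-\epsilon_2$ is a weight of $\fn=\fg_{12}$. So the cone condition fails.

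Put $\lambda=h_0+\frac12(1_1-1_2)$. Its eigenvalues are $\frac32,-\frac12$ on $V_1$; they are $\frac12,-\frac32$ on $V_2$ and $2,0,-2$ on $V_3$. No two distinct blocks are twins. Let $\cF$ be the flag whose proper non-zero members $F_1\subset F_2\subset F_3\subset F_4$ are the subspaces $V^{>\tau}$ for $\tau=\frac74,1,-1,-\frac74$. The dimensions of their intersections with $(V_1,V_2,V_3)$ are
\[
(0,0,1),\qquad(1,0,1),\qquad(2,1,2),\qquad(2,2,2).
\]

We check that $\cF$ is admissible. Condition (A2) is empty. Each block meets some $F_k$ in a proper non-zero subspace, and $f_0$ does not preserve this subspace. In particular $\fq\cap\fk=\fb_\fk$. Suppose that $u\in\fq+\fk$ is a lowest weight vector of a simple submodule of $\fd\cap\fk^\perp$. Its weight is $-2$ or $-4$.

If the weight is $-2$, then $u$ acts on each $V_i$ as $c_if_0$ for some $c_i\in\CC$, and $u-cf_0\in\fq$ for some $c$. This forces $c_i=c$ for all $i$, so $u\in\fk\cap\fk^\perp=0$. If the weight is $-4$, then $u\in\fq$, as $\fk$ has no such weight. But $u$ maps the highest weight line $F_1$ of $V_3$ onto the lowest weight line. Both cases are impossible, so (A1) holds.

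We have $\fg_{12}\subset\fq$, because each $F_k$ either meets $V_2$ trivially or contains $V_1$. Thus $\fc_{12}=\fg_{12}$. If some $\fc_{ij}$ is non-zero, then by simplicity of the blocks it annihilates no non-zero vector of $V_j$, and $\fc_{ij}V_j=V_i$. Applied to $F_1$, the first property gives $\fc_{13}=\fc_{23}=0$. Applied to $F_2$, it gives $\fc_{21}=0$. The second property, applied to $F_4$, gives $\fc_{31}=\fc_{32}=0$. Hence $\fl_\cF=\fl$, and Theorem \ref{thFlag} completes the proof.
\end{proof}

\section{Towards a complete classification}

By Theorems \ref{thCone} and \ref{thExample}, the Fernando-Kac subalgebras of finite type of $gl(n)$ form in general a strictly larger class than the one defined by the cone condition. Corollary \ref{corFour} and Theorem \ref{thExample} show that the two classes first differ for some $n$ with $5\leq n\leq7$. All subalgebras of finite type found in this paper are of the form $\fl_\cF$. The new one in Section 6 arises from a flag which omits some of the subspaces $V^{>\tau}$.

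\begin{question}
Is every Fernando-Kac subalgebra of finite type of $gl(V)$ of the form $\fl_\cF$ for an admissible flag $\cF$?
\end{question}

Theorems \ref{thIndep} and \ref{thTwo}, together with the proof of Theorem \ref{thCone}, give a positive answer for independent blocks and for $sl(2)$ with two blocks. We do not know the answer in general, even for $\fs\cong sl(2)$.

\end{document}
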